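\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Alternating direction iteration for non-commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define a compatibility condition for a pair $(A,B)$ of positive matrices
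with condition number $\kappa$. For compatible pairs we prove that the
alternating direction iteration for $A+B$, run with an explicit cycle of
parameters, halves the error in $O(\log\kappa)$ steps in its Douglas--Rachford
form and in $O(\log^2\kappa)$ steps in its Peaceman--Rachford form. Five-point
operators with Lipschitz coefficients on a bounded Lipschitz domain are
compatible, uniformly in the mesh width. Thus the fast convergence known since
the 1950s for rectangles persists on general regions, convex or not. The first
bound is of optimal order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question in numerical linear algebra is how quickly one can invert a
sum $A+B$ if one can only invert shifts of the two summands. The answer has
long been known when $A$ and $B$ commute. We first recall the non-commuting
problem, then the operator theory from which our approach comes, and then we
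state the results.

\subsection{Numerical history of the problem}
Let $A,B$ be positive definite matrices with spectra in
$[\lambda_-,\lambda_+]$ and put $\kappa=\lambda_+/\lambda_-$. The
\emph{alternating direction implicit} (ADI) iteration for $(A+B)u=f$ is
\begin{equation}\label{eq.adi}
 u_{k+1}=u_k+\tau\om_k(B+\om_k)^{-1}(A+\om_k)^{-1}\bigl(f-(A+B)u_k\bigr).
\end{equation}
The parameters $\om_k>0$ are at our disposal and $\tau\in(0,2]$ is fixed. For
$\tau=2$ this is the method of Peaceman and Rachford \cite{PR55}, and for
$\tau=1$ that of Douglas and Rachford \cite{DR56}. In the standard example $A$
and $B$ are the horizontal and the vertical part of a five-point difference
operator of mesh width $h$. Then $\kappa$ is of order $h^{-2}$, and a step
consists of tridiagonal solves along grid lines.

The best constant parameter gives a bound of $O(\sqrt\kappa)$ steps per digit
of accuracy. If $AB=BA$, a geometric sequence of parameters lowers this to
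$O(\log\kappa)$, as one sees in a joint eigenbasis. However, Birkhoff and Varga
\cite{BV59} showed that commutativity essentially forces the region to be a
rectangle and the equation to be separable. The experiments reported in
\cite{BVY62} nevertheless show rapid convergence on other regions, among them
L-shaped ones. This left the following question, cf.\ \cite{BVY62} and
\cite[Chapter 7]{Var62}.
\begin{quote}
\emph{Can the ADI parameters be chosen so that the logarithmic rate of the
rectangle survives on a general region?}
\end{quote}

Pearcy \cite{Pea62} proved that sufficiently long monotone parameter cycles
converge without commutativity. Guilinger \cite{Gui65} obtained convergence
results for certain convex regions. The closest earlier work is that of Widlund
\cite{Wid66,Wid71}, who proved rapid convergence for classes of variable
coefficients on a rectangle. In optimization, where \eqref{eq.adi} is known as
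Douglas--Rachford splitting, there are sharp rates for a constant parameter
\cite{GB17} and convergence theorems for varying parameters \cite{LT19}. To our
knowledge no bound better than a power of $1/h$ has been proved for
\eqref{eq.adi} on a general region, or even on the L-shaped one. Multigrid
methods do solve these linear systems with optimal complexity. The question
concerns the iteration \eqref{eq.adi} itself.

\subsection{Operator theory history of the problem}
Lesch and Mesland \cite{LM19} studied sums of self-adjoint operators $S,T$
whose commutator or anticommutator is relatively bounded. Their argument has
two ingredients. First, the mixed terms in the square of the sum are of lower
order, so that the graph norm of the sum dominates those of the summands
\cite[Section 3]{LM19}. Second, the sum is replaced by
$S+T+TS/\lambda$. After a shift this operator factors, so it can be inverted
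with the resolvents of $S$ and $T$. The inverses obey uniform bounds, and the
surplus term $TS/\lambda$ is negligible on regular vectors
\cite[Section 4]{LM19}.

The operator inverted in \eqref{eq.adi} is an approximant of this very kind:
\[
 \om^{-1}(A+\om)(B+\om)=A+B+\frac{AB}{\om}+\om .
\]
We take over both ingredients and use them at all scales $\om$
simultaneously. The theorems of \cite{LM19} do not apply directly, because on a
non-convex region the full graph norm estimate is false uniformly in $h$. What
survives is a fractional version of it, and we show that any exponent above the
trivial value $1/2$ is enough.

\subsection{The main results}
Write $L=A+B$ and $\|v\|_L=\ip{Lv}{v}^{1/2}$.

\begin{theorem}\label{t.intro1}
Let $K\ge1$ and $1/2<s<1$. Assume that
\begin{enumerate}
\item $L(L+\om)^{-1}\le K\bigl(A(A+\om)^{-1}+B(B+\om)^{-1}\bigr)$ for all
$\om>0$;
\item $\|A^sv\|+\|B^sv\|\le K\|L^sv\|$ for all $v$.
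\end{enumerate}
Then there is a cycle of $N$ parameters, depending only on
$K,s,\tau,\lambda_\pm$, after which \eqref{eq.adi} has at least halved the
error in the norm $\|\cdot\|_L$, whatever $f$ and $u_0$ are. Its length
satisfies
\[
 N\le C(1+\log\kappa)\quad\text{if }0<\tau<2,\qquad
 N\le C(1+\log\kappa)^2\quad\text{if }\tau=2,
\]
where $C$ depends only on $K,s,\tau$.
\end{theorem}

Theorem \ref{t.main} gives the parameters explicitly. They descend
geometrically through the spectrum and then ascend again. The application we
have in mind is the following.

\begin{theorem}\label{t.intro2}
Let $\mathcal O\subset\R^2$ be a bounded Lipschitz domain and let $a_1,a_2$ be
Lipschitz functions on $\R^2$ with positive upper and lower bounds. For
$0<h\le1/2$ let $A,B$ be the three-point Dirichlet discretizations of
$-\partial_1a_1\partial_1$ and $-\partial_2a_2\partial_2$ on
$\mathcal O\cap h\Z^2$. With suitable parameters, \eqref{eq.adi} reduces the
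error in the norm $\|\cdot\|_L$ by a given factor $\eps\le1/2$ in at most
\[
 C\log\frac1h\,\log\frac1\eps\quad(0<\tau<2),\qquad
 C\log^2\frac1h\,\log\frac1\eps\quad(\tau=2)
\]
steps. The constant $C$ depends only on $\mathcal O,a_1,a_2,\tau$.
\end{theorem}

For the Douglas--Rachford method, and for every $\tau<2$, this answers the
question with the optimal power of the logarithm. For the undamped
Peaceman--Rachford method we lose one further logarithm, and we do not know
whether this is necessary. We make no claim about the classical monotone
parameter cycles, and we have not optimized constants.

\subsection{Outline}
Section \ref{s.pairs} introduces compatible pairs, shows that the notion is
stable under inversion, and states the main Theorem. The proof occupies
Sections \ref{s.step}, \ref{s.cycle} and \ref{s.PR}. Theorem \ref{t.intro2} is
proved in Section \ref{s.grid}. Section \ref{s.lower} contains lower bounds and
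two problems. The algebraic identities we need are collected in the Appendix.

\section{Compatible pairs and parameter cycles}\label{s.pairs}

\subsection{Notation}
All operators act on a finite dimensional complex Hilbert space. We keep the
notation $A,B,L,\lambda_\pm,\kappa,\tau$ of the introduction. Up to the end of
Section \ref{s.PR}, the letter $C$ denotes constants depending only on
$K,s,\tau$.

For positive definite $X,Y$ the parallel sum $X:Y=(X^{-1}+Y^{-1})^{-1}$
satisfies \cite{AD69}
\begin{equation}\label{eq.par}
 \ip{(X:Y)\phi}{\phi}=\min_{\phi=v-w}\bigl(\ip{Xv}{v}+\ip{Yw}{w}\bigr).
\end{equation}
In particular
\begin{equation}\label{eq.Kfun}
 \om\ip{X(X+\om)^{-1}v}{v}=\min_c\bigl(\om\|v-c\|^2+\ip{Xc}{c}\bigr).
\end{equation}

\subsection{Compatible pairs}
\begin{dfn}\label{d.comp}
Let $K\ge1$ and $1/2<s<1$. The pair $(A,B)$ is called
\emph{$(K,s)$-compatible} if
\begin{align}
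 L(L+\om)^{-1}&\le K\bigl(A(A+\om)^{-1}+B(B+\om)^{-1}\bigr)
   &&\text{for all }\om>0,\label{eq.C1}\\
 \|A^sv\|+\|B^sv\|&\le K\|L^sv\|&&\text{for all }v.\label{eq.C2}
\end{align}
\end{dfn}

\begin{remark}
(1) Commuting pairs are $(2,s)$-compatible for every $s$. The definition is
invariant under $(A,B)\mapsto(tA,tB)$, $t>0$.

(2) By \eqref{eq.Kfun} and \eqref{eq.C1}, for all $v,w$ and $\om>0$ there is a
vector $c$ with
\begin{equation}\label{eq.split}
 \om\|v-c\|^2+\ip{Lc}{c}\le K\bigl(\om\|v-w\|^2+\ip{Av}{v}+\ip{Bw}{w}\bigr).
\end{equation}
So if a vector of low frequency for $A$ is close to one of low frequency for
$B$, then both are close to a vector of low frequency for $L$.

(3) With exponent $1/2$, inequality \eqref{eq.C2} holds for every pair. With
exponent $1$ it is the graph norm estimate which, for squares of weakly
commuting operators, follows from \cite[Section 5]{LM19}. Fractional regularity
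assumptions of a similar kind are familiar from multigrid theory \cite{BP87}.
\end{remark}

\subsection{Inversion of a pair}
Douglas--Rachford splitting is known to be self-dual \cite{Eck89}. We will use
this to exchange high and low frequencies, so we need our hypothesis to be
self-dual as well. A tilde marks objects which belong to the \emph{inverse
pair} $\tilde A=A^{-1}$, $\tilde B=B^{-1}$ and the parameter
$\tilde\om=1/\om$.

\begin{prop}\label{p.dual}
If $(A,B)$ is $(K,s)$-compatible, then $(A^{-1},B^{-1})$ is
$(C,s)$-compatible.
\end{prop}

\begin{proof}
Put $H=A:B$, so that $\tilde L=H^{-1}$. Given $\phi$, write $\phi=v-w$ with
$\ip{Av}{v}+\ip{Bw}{w}=\ip{H\phi}{\phi}$ and choose $c$ as in
\eqref{eq.split}. Inserting $\phi=(v-c)-(w-c)$ into \eqref{eq.par} gives
$(A+\om):(B+\om)\le C(H+\om)$. Taking inverses,
\begin{equation}\label{eq.dual1}
 (H+\om)^{-1}\le C\bigl((A+\om)^{-1}+(B+\om)^{-1}\bigr).
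\end{equation}
Since $X^{-1}(X^{-1}+\om^{-1})^{-1}=\om(X+\om)^{-1}$, this is \eqref{eq.C1} for
the inverse pair.

Let $\theta=2-2s\in(0,1)$. Integrating \eqref{eq.dual1} against
$\om^{-\theta}d\om$ yields $H^{-\theta}\le C(A^{-\theta}+B^{-\theta})$. In the
same way $L\ge A$ yields $L^{-\theta}\le A^{-\theta}$. We have
$H=BL^{-1}A=A-AL^{-1}A$, and therefore, by \eqref{eq.C2},
\begin{align*}
 \|H^sv\|&\le C\bigl(\|A^{s-1}Hv\|+\|B^{s-1}Hv\|\bigr)\\
 &\le C\bigl(\|A^sv\|+\|A^sL^{-1}Av\|+\|B^sL^{-1}Av\|\bigr)\\
 &\le C\bigl(\|A^sv\|+\|L^{s-1}Av\|\bigr)\le C\|A^sv\|.
\end{align*}
Thus $\|H^sA^{-s}\|\le C$, and the adjoint $\tilde A^s\tilde L^{-s}$ has the
same bound. The argument for $B$ is symmetric.
\end{proof}

\subsection{The Main Theorem}
For $0<\eta\le1/10$ put $n=\lceil\eta^{-1}\log(\kappa/\eta^2)\rceil$, $N=2n$
and
\begin{equation}\label{eq.cycle}
 \om_k=\frac{\lambda_+}{\eta}\,\ex^{-\eta\min(k,N-k)},\qquad 0\le k\le N.
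\end{equation}
Thus $\om_0=\om_N=\lambda_+/\eta$ and
$\ex^{-\eta}\eta\lambda_-\le\om_n\le\eta\lambda_-$. A \emph{cycle} consists of
the steps \eqref{eq.adi} with $0\le k<N$. We write $e_k=u_k-L^{-1}f$.

\begin{theorem}\label{t.main}
Let $(A,B)$ be $(K,s)$-compatible and let $0<\tau\le2$. There are constants
$C$ and $\eta_0>0$, depending only on $K,s,\tau$, such that
\begin{equation}\label{eq.main}
 \|e_N\|_L\le C\eta^{s-1/2}\|e_0\|_L
\end{equation}
in each of the following cases:
\begin{enumerate}
\item $\tau<2$ and $\eta\le\eta_0$;
\item $\tau=2$ and $\eta\le\eta_0/(1+\log\kappa)$.
\end{enumerate}
\end{theorem}

Theorem \ref{t.intro1} follows by decreasing $\eta_0$ until
$C\eta_0^{s-1/2}\le1/2$ and taking the largest admissible $\eta$. The proof of
Theorem \ref{t.main} proceeds in four stages.
\begin{enumerate}
\item We pass from the error to a preconditioned residual, on which every step
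acts as a contraction.
\item We show that on low frequencies a step agrees with a step that uses the
true resolvent of $L$, up to a defect controlled by the dissipation. Inversion
gives the corresponding statement on high frequencies.
\item The dissipation over a cycle is of relative size $\eta$. As $s>1/2$, this
makes the accumulated defect small. Case (1) follows.
\item For $\tau=2$ there are undamped modes which change sign at every step. We
show that they are hardly excited, because the iterates are samples of a
holomorphic function of the parameter.
\end{enumerate}

\section{A closer look at a single step}\label{s.step}

From now until the end of Section \ref{s.PR} the pair $(A,B)$ is
$(K,s)$-compatible. For $\om>0$ put
\[
 p=\om(A+\om)^{-1},\quad q=\om(B+\om)^{-1},\quad V=(1-2p)(1-2q),\quad
 R=1-\frac\tau2(1-V).
\]
As a product of two Cayley transforms, $V$ is a contraction. For a vector $x$
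we define
\begin{equation}\label{eq.gd}
 g(x)=\tfrac12(1-V)x,\qquad
 d(x)=\tfrac12\bigl(\|x\|^2-\|Vx\|^2\bigr)^{1/2},\qquad
 D(x)=d(x)+\|g(x)\|.
\end{equation}
By Lemma \ref{l.id}, $d$ is a seminorm and
\begin{equation}\label{eq.diss}
 \|Rx\|^2=\|x\|^2-2\tau\,d(x)^2-\tau(2-\tau)\|g(x)\|^2 .
\end{equation}
Note that $\tilde p=1-p$ and $\tilde q=1-q$. Hence $V,R,g,d,D$ do not change
under inversion. They are also unchanged when $A,B,\om$ are multiplied by a
common factor, which allows us to assume $\om=1$ in proofs.

\begin{lemma}\label{l.slow}
Let $\om=1$. For every $x$ there is a vector $c$ with
\[
 \|qx-c\|+\|L^{1/2}c\|+\|L^{-s}(g(x)-Lc)\|\le CD(x).
\]
\end{lemma}

\begin{proof}
Put $v=-p(1-2q)x$ and $w=qx$. By Lemma \ref{l.id},
\begin{equation}\label{eq.vw}
 w-v=g(x)=Av+Bw,\qquad \ip{Av}{v}+\ip{Bw}{w}=d(x)^2.
\end{equation}
So \eqref{eq.split} provides $c$ with
$\|v-c\|+\|w-c\|+\|L^{1/2}c\|\le CD(x)$. Now
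$g(x)-Lc=A(v-c)+B(w-c)$. By \eqref{eq.C2} we have $\|L^{-s}A^s\|\le K$, and
$1-s<1/2$. Therefore
\[
 \|L^{-s}A(v-c)\|\le K\|A^{1-s}(v-c)\|
 \le K\bigl(\|v-c\|+\|A^{1/2}(v-c)\|\bigr)\le CD(x).
\]
The term with $B$ is estimated in the same way.
\end{proof}

We compare $R$ with the resolvent of the sum. Put
\[
 \beta=\om(\tau L+\om)^{-1},\qquad \gamma=1-\beta=\tau L(\tau L+\om)^{-1}.
\]

\begin{lemma}\label{l.compare}
For all $\om>0$ and all $x$,
\begin{align}
 \|qx\|&\le\|\beta^{3/2}x\|+CD(x),\label{eq.low}\\
 \|\gamma^{-s}(\beta Rx-\beta^2x)\|&\le CD(x).\label{eq.defect}
\end{align}
\end{lemma}

\begin{proof}
Let $\om=1$ and take $w,c$ as in the previous proof. Since $x=w+Bw$, we have
for $t\in\{1,3/2\}$
\[
 \beta^tx-c=\beta^t(w-c)+\beta^tB^{1/2}B^{1/2}w-(1-\beta^t)c .
\]
Here $\|\beta^tB^{1/2}\|\le\|\beta^tL^{1/2}\|\le C$ and
$0\le1-\beta^t\le CL^{1/2}$. Hence $\|\beta^tx-c\|\le CD(x)$. For $t=3/2$ this
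gives \eqref{eq.low}. Next, $Rx=x-\tau g(x)$ and $\tau\beta L=\gamma$ imply
\[
 \beta Rx-\beta^2x=\gamma(\beta x-c)-\tau\beta\bigl(g(x)-Lc\bigr).
\]
As $\gamma^{-s}\beta L^s=\tau^{-s}\beta^{1-s}$ is bounded, \eqref{eq.defect}
follows from the case $t=1$ and Lemma \ref{l.slow}.
\end{proof}

\section{Estimates over a cycle}\label{s.cycle}

An index $k$ indicates that the parameter is $\om_k$. We put
$\delta=s-1/2\in(0,1/2)$.

\subsection{The preconditioned residual}
Define
\[
 x_k=\om_k^{1/2}(A+\om_k)^{-1}Le_k .
\]
From \eqref{eq.adi} and \eqref{eq.A1} we obtain
\begin{equation}\label{eq.rec}
 x_{k+1}=\Phi_kR_kx_k,\qquad
 \Phi_k=\Bigl(\frac{\om_{k+1}}{\om_k}\Bigr)^{1/2}
        (A+\om_k)(A+\om_{k+1})^{-1}.
\end{equation}
The spectrum of $\Phi_k$ lies in $[\ex^{-\eta/2},\ex^{\eta/2}]$. That a slow
change of parameter costs little in such a norm also underlies \cite{Pea62}.

A direct computation gives $\tilde\Phi_k=\Phi_k$. Consequently \emph{the same
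sequence $(x_k)$ solves \eqref{eq.rec} for the inverse pair with the parameters
$1/\om_k$.}

We abbreviate $g_k=g_k(x_k)$, $d_k=d_k(x_k)$, $D_k=D_k(x_k)$, and set
\[
 \cE=\sum_{k<N}\|x_k\|^2,\qquad \cD=\sum_{k<N}D_k^2,\qquad
 \cR=\eta^{2\delta-1}\bigl(\cD+\eta^2\cE\bigr).
\]
Since $\om_0=\lambda_+/\eta$ and $L\le2\lambda_+$,
\begin{equation}\label{eq.x0}
 \|x_0\|^2\le\om_0^{-1}\|Le_0\|^2\le2\eta\|e_0\|_L^2 .
\end{equation}
By \eqref{eq.diss} and \eqref{eq.rec}, the $k$-th summand on the left of the
next inequality is at most $\|x_k\|^2-\ex^{-\eta}\|x_{k+1}\|^2$. Summation and
\eqref{eq.x0} give
\begin{equation}\label{eq.total}
 \sum_{k<N}\bigl(2\tau d_k^2+\tau(2-\tau)\|g_k\|^2\bigr)
 \le2\eta\bigl(\|e_0\|_L^2+\cE\bigr).
\end{equation}

\subsection{The fundamental estimate}
The low frequency part of $x_k$ is measured by
\[
 z_k=\Bigl(\frac{\om_k}{\tau L}\Bigr)^{1/2}\beta_kx_k
    =\gamma_k^{-1/2}\beta_k^{3/2}x_k .
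\]

\begin{lemma}\label{l.z}
We have $z_{k+1}=(1-\gamma_k)z_k+\gamma_k^{\delta}F_k$ with
$\|F_k\|\le C(D_k+\eta\|x_k\|)$.
\end{lemma}

\begin{proof}
With $\eps_k=\om_{k+1}/\om_k-1$ one has
$\om_{k+1}^{1/2}\Phi_k=\om_k^{1/2}\bigl(1+\eps_k(1-p_{k+1})\bigr)$. Hence
$z_{k+1}-\beta_kz_k=\gamma_k^{-1/2}\beta_k^{1/2}(I_1+I_2+I_3)$, where
\begin{gather*}
 I_1=\beta_kR_kx_k-\beta_k^2x_k,\qquad I_2=(\beta_{k+1}-\beta_k)R_kx_k,\\
 I_3=\eps_k\beta_{k+1}(1-p_{k+1})R_kx_k .
\end{gather*}
It suffices to bound $\|\gamma_k^{-s}I_j\|$. For $I_1$ use \eqref{eq.defect}.
For $I_2$ use $|\beta_{k+1}-\beta_k|\le C\eta\gamma_k$. For $I_3$ note that
$|\eps_k|\le2\eta$ and that $\gamma_k^{-s}\beta_{k+1}(1-p_{k+1})$ is the
product of the three operators
\[
 \gamma_k^{-s}\beta_{k+1}(L/\om_{k+1})^s,\qquad L^{-s}A^s,\qquad
 (A/\om_{k+1})^{-s}(1-p_{k+1}).
\]
The outer two are bounded by the spectral theorem, the middle one by
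\eqref{eq.C2}.
\end{proof}

All coefficients in this recursion are functions of $L$. It therefore splits
into scalar recursions.

\begin{lemma}\label{l.scalar}
We have
\[
 \sum_{k<N}\|\beta_k^{3/2}x_k\|^2\le C\bigl(\|z_0\|^2+\cR\bigr),\qquad
 \|z_N\|^2\le C\bigl(\|\beta_n\|\,\|z_0\|^2+\cR\bigr).
\]
The same holds for the inverse pair.
\end{lemma}

\begin{proof}
We consider the components along one vector of an orthonormal eigenbasis of
$L$, with eigenvalue $\lambda$, and keep the notation. Put
$\theta_k=\eta^{1-2\delta}\gamma_k^{2\delta}$ if $\gamma_k<\eta$, and
$\theta_k=0$ otherwise. We claim that
\begin{equation}\label{eq.scalar}
 |z_{k+1}|^2\le(1+\theta_k)(1-\gamma_k)|z_k|^2+2\eta^{2\delta-1}|F_k|^2 .
\end{equation}
If $\gamma_k\ge\eta$, convexity of the square gives
$|z_{k+1}|^2\le(1-\gamma_k)|z_k|^2+\gamma_k^{2\delta-1}|F_k|^2$. If
$\gamma_k<\eta$, then $\theta_k\le1$ and we apply
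$|a+b|^2\le(1+\theta_k)|a|^2+(1+\theta_k^{-1})|b|^2$. This proves
\eqref{eq.scalar}.

When $\gamma_k<\eta$ we have $\gamma_k\le\tau\lambda/\om_k\le2\eta$. On each
half of the cycle the numbers $\tau\lambda/\om_k$ form a geometric progression
with ratio $\ex^{\pm\eta}$. Hence
\[
 \sum_k\theta_k\le
 2\eta^{1-2\delta}\,\frac{(2\eta)^{2\delta}}{1-\ex^{-2\delta\eta}}\le C .
\]
So $a_k=|z_k|^2/\prod_{j<k}(1+\theta_j)$ is comparable to $|z_k|^2$, and
\[
 a_{k+1}\le(1-\gamma_k)a_k+2\eta^{2\delta-1}|F_k|^2 .
\]
Summing and iterating this inequality, respectively, we find
\[
 \sum_{k<N}\gamma_ka_k\le a_0+2\eta^{2\delta-1}\sum_{k<N}|F_k|^2,\qquad
 a_N\le\beta_na_0+2\eta^{2\delta-1}\sum_{k<N}|F_k|^2 .
\]
Now sum over the eigenbasis and use $\gamma_k^{1/2}z_k=\beta_k^{3/2}x_k$ and
Lemma \ref{l.z}.

We have only used compatibility, the recursion \eqref{eq.rec}, and the fact
that the parameters form two geometric progressions with ratios
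$\ex^{\pm\eta}$. By Proposition \ref{p.dual} all three are available for the
inverse pair.
\end{proof}

\begin{prop}\label{p.fund}
For all $0<\tau\le2$ and $\eta\le1/10$,
\[
 \cE\le C\bigl(\|e_0\|_L^2+\cR\bigr),\qquad
 \|e_N\|_L^2\le C\bigl(\eta\|e_0\|_L^2+\cR\bigr).
\]
\end{prop}

\begin{proof}
We have $z_k=\tau^{-1/2}\beta_k(L^{-1/2}p_kL^{1/2})L^{1/2}e_k$. For
$k\in\{0,N\}$ it holds that $\beta_k\ge(1+4\eta)^{-1}$ and
\[
 \|L^{-1/2}(1-p_k)L^{1/2}\|
 \le\|L^{-1/2}A^{1/2}\|\,\|A^{1/2}(A+\om_k)^{-1}\|\,\|L^{1/2}\|\le\sqrt2\,\eta .
\]
So $\|z_k\|$ and $\|e_k\|_L$ are comparable for these two values of $k$. Since
$\|\beta_n\|\le C\eta$, the second claim follows from Lemma \ref{l.scalar}.

For the inverse pair, $\tilde L\ge2/\lambda_+\ge\tilde\om_0$. Thus
$\|\tilde z_0\|\le C\|x_0\|\le C\|e_0\|_L$. Apply \eqref{eq.low} to both pairs.
Because $q_k+\tilde q_k=1$, we get
\[
 \|x_k\|\le\|\beta_k^{3/2}x_k\|+\|\tilde\beta_k^{3/2}x_k\|+CD_k .
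\]
Square, sum over $k$, and use Lemma \ref{l.scalar} for both pairs together with
$\cD\le\cR$. This proves the first claim.
\end{proof}

\subsection{Proof of part (1) of the main Theorem}\label{ss.part1}
For $\tau<2$, inequality \eqref{eq.total} gives
\begin{equation}\label{eq.small}
 \cD\le C\eta\bigl(\|e_0\|_L^2+\cE\bigr).
\end{equation}
Therefore $\cR\le C\eta^{2\delta}(\|e_0\|_L^2+\cE)$. If $\eta_0$ is small
enough, the first estimate of Proposition \ref{p.fund} yields
$\cE\le C\|e_0\|_L^2$. The second one then yields
$\|e_N\|_L^2\le C\eta^{2\delta}\|e_0\|_L^2$, which is \eqref{eq.main}. \qed

\section{The Peaceman--Rachford case}\label{s.PR}

In this section $\tau=2$, so that $R=V$. The assumption $\tau<2$ was used above
only to obtain \eqref{eq.small}. Inequality \eqref{eq.total} still controls
$\sum d_k^2$, and what is missing is a bound for
\[
 \cG=\sum_{k<N}\|g_k\|^2 .
\]

\subsection{Reduction to differences}
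\begin{lemma}\label{l.angle}
For all $\om>0$ and all $x$,
\[
 \|g(x)\|\le C\bigl(d(x)+d(Vx)+\|(1-V)g(x)\|\bigr).
\]
\end{lemma}

\begin{proof}
Let $\om=1$ and write $y=g(x)$. Apply Lemma \ref{l.slow} to the vector $y$,
for the pair and for its inverse. This gives $c,\tilde c$ with
\[
 \|y-c-\tilde c\|+\|L^{1/2}c\|+\|\tilde L^{1/2}\tilde c\|\le CD(y).
\]
By \eqref{eq.vw} and the Cauchy--Schwarz inequality,
$|\ip{y}{c}|\le d(x)\|L^{1/2}c\|$. The same argument for the inverse pair gives
$|\ip{y}{\tilde c}|\le d(x)\|\tilde L^{1/2}\tilde c\|$. Hence
$\|y\|^2\le C(\|y\|+d(x))D(y)$, and so $\|y\|\le C(d(x)+D(y))$. Finally, as $d$
is a seminorm,
\[
 2D(y)\le d(x)+d(Vx)+\|(1-V)y\|.\qedhere
\]
\end{proof}

The operators $p$, $q$, $(p(1-p))^{1/2}$ and $(q(1-q))^{1/2}$ are Lipschitz
functions of $\log\om$, with absolute constants. Together with
$\|\Phi_k-1\|\le\eta$, \eqref{eq.rec} and \eqref{eq.A2} this gives
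\[
 d_k(V_kx_k)\le d_{k+1}+C\eta\|x_k\|,\qquad
 \|g_{k+1}-V_kg_k\|\le C\eta\|x_k\| .
\]
Moreover $d_N^2\le2\eta\|x_N\|^2\le C\eta\cE$, since $1-p_N$ and $1-q_N$ are at
most $\eta$. So Lemma \ref{l.angle} and \eqref{eq.total} imply
\begin{equation}\label{eq.Gdiff}
 \cG\le C\eta\bigl(\|e_0\|_L^2+\cE\bigr)+C\sum_{k<N}\|g_{k+1}-g_k\|^2 .
\end{equation}

\subsection{Analyticity in the parameter}
The next lemma is in the spirit of exponential adiabatic estimates, cf.\
\cite{Nen93}. It does not use compatibility.

\begin{lemma}\label{l.analytic}
For $0<\eps\le1$ we have, with an absolute constant $C$,
\[
 \sum_{k<N}\|g_{k+1}-g_k\|^2
 \le\eps^2\cG+C\bigl(\eta+\kappa\eta^{-3}\ex^{-2\eps/\eta}\bigr)\cE .
\]
\end{lemma}

\begin{proof}
We treat the two halves of the cycle separately. Inversion turns the descending
half into an ascending one and leaves $x_k$, $g_k$ and $\kappa$ unchanged.
After relabelling we may therefore assume that $\om_j=\om_0\ex^{\eta j}$ for
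$0\le j\le n$, where
\[
 \ex^{-\eta}\eta\lambda_-\le\om_0\le\eta\lambda_-,\qquad
 \om_n\ge\lambda_+/\eta,\qquad \|x_0\|^2+\|x_n\|^2\le C\cE .
\]
We use the formula for $\om_j$ for all $j\in\Z$.

For complex $\om$ with $\Re\om>0$ the Cayley transforms are still contractions.
Hence
\[
 \Psi(\om)=(A+\om)(A+\ex^\eta\om)^{-1}V(\om)
\]
is a holomorphic family of contractions in this half plane. From
$\|p\|\le|\om|/\lambda_-$, $\|1-p\|\le\lambda_+/|\om|$ and the same bounds for
$q$ we get
\begin{equation}\label{eq.Vbounds}
 \|1-V(\om)\|\le4\min\Bigl(1,\frac{|\om|}{\lambda_-},
                            \frac{\lambda_+}{|\om|}\Bigr),\qquad
 \|1-\Psi(\om)\|\le\frac{5|\om|}{\lambda_-}.
\end{equation}
It follows that
\[
 W(\om)=\lim_{m\to\infty}
   \Psi(\ex^{-\eta}\om)\Psi(\ex^{-2\eta}\om)\cdots\Psi(\ex^{-m\eta}\om)
\]
exists locally uniformly. It is a holomorphic family of contractions, and
$W(\ex^\eta\om)=\Psi(\om)W(\om)$. The $m$-th factor of $W(\om_0)$ differs from
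$1$ by at most $5\eta\ex^{-m\eta}\le1/2$. Thus
$\|W(\om_0)^{-1}\|\le\ex^{10}$.

Put $\xi=\om_0^{-1/2}W(\om_0)^{-1}x_0$. By \eqref{eq.rec},
$x_j=\om_j^{1/2}W(\om_j)\xi$ for $0\le j\le n$. The function
\[
 G(t)=\tfrac12\,\om^{1/2}\bigl(1-V(\om)\bigr)W(\om)\xi,\qquad
 \om=\om_0\ex^t,
\]
is holomorphic for $|\operatorname{Im}t|<\pi/2$, and its samples $G_j=G(j\eta)$
equal $g_j$ for $0\le j\le n$. By \eqref{eq.Vbounds} it decays exponentially at
both ends of the strip, and
\[
 \int_\R\|G(t\pm i)\|\,dt\le C\lambda_+^{1/2}\|\xi\|
 \le M:=C(\kappa\cE/\eta)^{1/2}.
\]
Shifting the contour shows that $\hat G(\nu)=\int G(t)\ex^{-i\nu t}dt$
satisfies $\|\hat G(\nu)\|\le M\ex^{-|\nu|}$. By Poisson summation,
\[
 \sum_{j\in\Z}G_j\ex^{-ij\vartheta}
 =\frac1\eta\sum_{l\in\Z}\hat G\Bigl(\frac{\vartheta+2\pi l}{\eta}\Bigr).
\]
For $\eps\le|\vartheta|\le\pi$ this has norm at most
$C\eta^{-1}M\ex^{-\eps/\eta}$. For $|\vartheta|\le\eps$ we have
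$|\ex^{i\vartheta}-1|\le\eps$. So Parseval's identity gives
\[
 \sum_{j\in\Z}\|G_{j+1}-G_j\|^2
 \le\eps^2\sum_{j\in\Z}\|G_j\|^2+C\eta^{-2}M^2\ex^{-2\eps/\eta}.
\]

It remains to bound the terms with $j<0$ and $j\ge n$ on the right. For $j<0$,
\eqref{eq.Vbounds} gives $\|G_j\|\le C\eta\,\ex^{3j\eta/2}\|x_0\|$. For
$j\ge n$ we have $\|W(\om_j)\xi\|\le\om_n^{-1/2}\|x_n\|$, and hence
$\|G_j\|\le C\eta\,\ex^{-(j-n)\eta/2}\|x_n\|$. The squares of these terms add
up to at most $C\eta\cE$.
\end{proof}

\subsection{Proof of part (2) of the main Theorem}
Fix $\eps$ so small that $C\eps^2\le1/2$, where $C$ is the constant in
\eqref{eq.Gdiff}. Choose $\eta_0\le\eps$ such that
$\eta^{-4}\ex^{-\eps/\eta}\le1$ for $\eta\le\eta_0$. If
$\eta\le\eta_0/(1+\log\kappa)$, then also $\kappa\ex^{-\eps/\eta}\le1$, so that
$\kappa\eta^{-3}\ex^{-2\eps/\eta}\le\eta$. Now \eqref{eq.Gdiff} and Lemma
\ref{l.analytic} give $\cG\le C\eta(\|e_0\|_L^2+\cE)$. Together with
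\eqref{eq.total} this is \eqref{eq.small}. After decreasing $\eta_0$ we
conclude as in Section \ref{ss.part1}. \qed

\section{Application to five-point operators}\label{s.grid}

\subsection{Thick complements}
We rescale the mesh width to $1$ and give $\Z^2$ the maximum norm. Let
$\Omega\subset\Z^2$ be finite. Elements of $\ell^2(\Omega)$ are extended by
zero. We write
\[
 \nabla_jv(m)=v(m+\be_j)-v(m),\qquad
 \varrho(m)=1+\operatorname{dist}(m,\Z^2\setminus\Omega),
\]
and $\nabla=(\nabla_1,\nabla_2)$. Fix $\mu\ge1$ and assume that
\begin{gather}
 \#\{m'\notin\Omega:|m'-m|\le r\}\ge r^2/\mu
 \quad\text{for }m\notin\Omega,\ r=1,2,\dots,\label{eq.thick}\\
 \mu^{-1}\le a_j\le\mu,\qquad|\nabla_ia_j|\le\mu/\varrho
 \quad\text{on }\Z^2,\quad i,j\in\{1,2\}.\label{eq.coeff}
\end{gather}
Let $A$ and $B$ be the compressions to $\ell^2(\Omega)$ of
$\nabla_1^*a_1\nabla_1$ and $\nabla_2^*a_2\nabla_2$. If $\Omega$ lies in a
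square of $J\times J$ points, their spectra lie in $[\mu^{-1}J^{-2},4\mu]$. In
this section $C$ depends only on $\mu$.

\begin{theorem}\label{t.grid}
Under \eqref{eq.thick} and \eqref{eq.coeff} the pair $(A,B)$ is
$(K,s)$-compatible, with $K$ and $s$ depending only on $\mu$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.intro2}]
Let $\Omega=\{m:hm\in\mathcal O\}$ and sample the coefficients at the midpoints
of the edges. Then $J$ and $\varrho$ are $O(1/h)$, which gives
\eqref{eq.coeff}. Every point outside a bounded Lipschitz domain is the vertex
of a cone of fixed aperture and height which lies outside the domain. This
gives \eqref{eq.thick} for $r$ between a constant and a fixed multiple of
$1/h$. For bounded $r$ the condition is trivial, and for larger $r$ it follows
from the boundedness of $\mathcal O$. So $\mu$ can be chosen independently of
$h$, and $\kappa=O(h^{-2})$. Apply Theorems \ref{t.grid} and \ref{t.intro1} and
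repeat the cycle $\lceil\log_2(1/\eps)\rceil$ times.
\end{proof}

The remainder of this section proves Theorem \ref{t.grid}. Thickness enters
through one inequality. If $\varrho(m)\le r+1$, then at least $r^2/\mu$ points
within distance $2r$ of $m$ lie outside $\Omega$. Hence, for
$v\in\ell^2(\Omega)$ and $t\in\{1,2\}$,
\begin{equation}\label{eq.point}
 |v(m)|^t\le\mu r^{-2}\sum_{|y|\le2r}|v(m+y)-v(m)|^t .
\end{equation}

\subsection{The resolvent inequality}
\begin{lemma}
Condition \eqref{eq.C1} holds with $K=C$.
\end{lemma}

\begin{proof}
For $\om\ge1$ this follows from $A,B\le4\mu$. Let $\om<1$, put
$r=\lceil\om^{-1/2}\rceil$, and for $v\in\ell^2(\Omega)$ define $E\ge0$ by
\[
 E^2=\om\ip{A(A+\om)^{-1}v}{v}+\om\ip{B(B+\om)^{-1}v}{v}.
\]
By \eqref{eq.Kfun} there is $w$ with $\|v-w\|\le rE$ and
$\|\nabla_1w\|\le CE$. So $\|v(\cdot+j\be_1)-v\|\le CrE$ for $|j|\le3r$. The
same holds in the second direction, and therefore
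\[
 \|v(\cdot+y)-v\|\le CrE\qquad\text{for }|y|\le3r .
\]
Let $\bar v$ be the mean of $v(\cdot+y)$ over $|y|\le r$. Then
$\|\bar v-v\|\le CrE$. A telescoping sum gives
\[
 \|\nabla_j\bar v\|\le(2r+1)^{-1}\|v(\cdot+(2r+1)\be_j)-v\|\le CE .
\]
By \eqref{eq.point} with $t=2$, the norm of $v$ on $\{\varrho\le r+1\}$ is at
most $CrE$. Hence so is that of $\bar v$.

Put $\chi=\min(1,(\varrho-1)/r)$ and $c=\chi\bar v\in\ell^2(\Omega)$. Both
$1-\chi$ and $\nabla\chi$ vanish where $\varrho>r+1$, and
$|\nabla_j\chi|\le1/r$. So $\|v-c\|\le CrE$ and $\|\nabla c\|\le CE$. Thus
$\om\|v-c\|^2+\ip{Lc}{c}\le CE^2$, and \eqref{eq.Kfun} finishes the proof.
\end{proof}

\subsection{Graph norm estimate}
Away from the boundary the mixed term in $\|(A+B)w\|^2$ is nonnegative up to
lower order. This is the mechanism of \cite[Section 3]{LM19}.

\begin{lemma}\label{l.cross}
If $w$ is supported in $\{\varrho\ge3\}$, then
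\[
 \|Aw\|^2+\|Bw\|^2\le\|Lw\|^2+C\|\varrho^{-1}\nabla w\|^2 .
\]
\end{lemma}

\begin{proof}
For such $w$ the compression to $\Omega$ has no effect. Since differences and
their adjoints commute,
\[
 \ip{Aw}{Bw}=\ip{\nabla_2(a_1\nabla_1w)}{\nabla_1(a_2\nabla_2w)} .
\]
The first entry is $a_1(\cdot+\be_2)\nabla_1\nabla_2w+(\nabla_2a_1)\nabla_1w$,
and the second is analogous. Put $X=\|\nabla_1\nabla_2w\|$ and
$Y=\|\varrho^{-1}\nabla w\|$. By \eqref{eq.coeff},
\[
 \Re\ip{Aw}{Bw}\ge\mu^{-2}X^2-CXY-CY^2\ge-CY^2 .\qedhere
\]
\end{proof}

Near the boundary we use instead that functions of low frequency have little
energy there. The next lemma is a lattice version of arguments of Haj\l{}asz
\cite{Haj99} and Davies \cite{Dav00}.

\begin{lemma}\label{l.decay}
There is $\sigma\in(0,1/2]$, depending only on $\mu$, with the following
property. Let $\ell\ge1$ and $\phi=\min(\varrho,\ell)^{-\sigma}$. If $v$ is a
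unit vector in the spectral subspace of $L$ for $(0,\ell^{-2}]$, then
\[
 \|\phi v/\varrho\|+\|\phi\nabla v\|\le C\ell^{-1-\sigma}.
\]
\end{lemma}

\begin{proof}
We first prove Hardy's inequality
\begin{equation}\label{eq.hardy}
 \|w/\varrho\|\le C\|\nabla w\|,\qquad w\in\ell^2(\Omega).
\end{equation}
Let $M_j$ be the centred Hardy--Littlewood maximal operator in the $j$-th
variable. It is bounded on $\ell^2$. For $m\in\Omega$ use \eqref{eq.point} with
$t=1$ and $r=\varrho(m)-1$, and join $m$ to $m+y$ by a horizontal segment
followed by a vertical one. This gives
$|w|\le C\varrho\,(M_1\nabla_1w+M_1M_2\nabla_2w)$, and \eqref{eq.hardy}
follows.

Denote by $\phi,v$ and $\phi',v'$ the values at the two ends of an edge. Then
\[
 |\phi'v'-\phi v|^2=\Re\bigl((v'-v)\overline{(\phi'^2v'-\phi^2v)}\bigr)
   +(\phi'-\phi)^2\Re(v\overline{v'}).
\]
Moreover $|\phi'-\phi|\le C\sigma\phi/\varrho$, and the values of $\phi$ and of
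$\varrho$ at the two ends are comparable. Summing over edges with the weights
$a_j$ gives
\[
 \ip{L\phi v}{\phi v}\le\|Lv\|\,\|\phi^2v\|+C\sigma^2\|\phi v/\varrho\|^2 .
\]
For small $\sigma$, the last term is absorbed on the left by \eqref{eq.hardy}.
We have $\phi^2\le\ell^{-2\sigma}(1+\ell/\varrho)$, and \eqref{eq.hardy} gives
$\|v/\varrho\|\le C/\ell$. Hence $\|\phi^2v\|\le C\ell^{-2\sigma}$. Since
$\|Lv\|\le\ell^{-2}$, we obtain $\|\nabla(\phi v)\|\le C\ell^{-1-\sigma}$. The
claim now follows from \eqref{eq.hardy} and the product rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.grid}]
It remains to prove \eqref{eq.C2}. Let $v,\ell,\phi$ be as in Lemma
\ref{l.decay}, let $1\le r\le\ell$ be an integer, and put
$\zeta=(r/\ell)^{1+\sigma}$. On $\{\varrho\le8r\}$ we have
$\phi\ge(8r)^{-\sigma}$. So on this set the norm of $v$ is at most $C\zeta$,
and that of $\nabla v$ is at most $C\zeta/r$.

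Let $\chi$ be the indicator function of $\{\varrho>3r+1\}$, averaged twice over
the square $|y|\le r$. Then $\chi=0$ where $\varrho\le r+1$ and $\chi=1$ where
$\varrho>5r+1$. Its first differences are bounded by $C/r$ and its second
differences by $C/r^2$. By \eqref{eq.coeff} also
$|\nabla_j^*(a_j\nabla_j\chi)|\le C/r^2$. For $w=\chi v$ the product rule thus
gives
\[
 \|v-w\|\le C\zeta,\qquad \|Lw\|\le\|Lv\|+Cr^{-2}\zeta\le Cr^{-2}\zeta .
\]
On the support of $\nabla w$ we have $\varrho\ge r$, and hence
$\varrho^{-1}\le r^{\sigma-1}\phi$. So Lemma \ref{l.decay} also gives
$\|\varrho^{-1}\nabla w\|\le Cr^{-2}\zeta$. By Lemma \ref{l.cross},
$\|Aw\|\le Cr^{-2}\zeta$, and therefore
\[
 \|1_{[r^{-2},\infty)}(A)v\|\le\|v-w\|+r^2\|Aw\|\le C(r/\ell)^{1+\sigma}.
\]

We deduce that for all $\om,\lambda>0$
\[
 \|1_{[\om,\infty)}(A)\,1_{(0,\lambda]}(L)\|
 \le C\min\bigl(1,(\lambda/\om)^{(1+\sigma)/2}\bigr).
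\]
Indeed, for $4\lambda\le\om\le1$ take $\ell=\lambda^{-1/2}$ and
$r=\lceil\om^{-1/2}\rceil$. The case $\om<4\lambda$ is trivial. The case
$\om>1$ reduces to $\om=1$, because $A\le4\mu$.

Let $P_i$ and $Q_j$ be the spectral projections of $A$ and $L$ for
$[2^i,2^{i+1})$ and $[2^j,2^{j+1})$, and put $s=1/2+\sigma/4$. Then
\[
 \|P_iA^sL^{-s}Q_j\|\le C\,2^{s(i-j)}\min\bigl(1,2^{-(1+\sigma)(i-j)/2}\bigr).
\]
The right hand side is summable in $i-j$, so Schur's test gives
$\|A^sL^{-s}\|\le C$. The proof for $B$ is the same.
\end{proof}

\section{Comparison with lower bounds}\label{s.lower}

We record two elementary bounds of a familiar type. The first shows that the
order in Theorem \ref{t.intro2} is optimal for $\tau<2$. The second shows that
Theorem \ref{t.intro1} needs some hypothesis beyond spectral bounds.

\begin{prop}
Suppose that $N$ steps of \eqref{eq.adi}, with arbitrary $\om_k>0$ and
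$0<\tau\le2$, halve every initial error in the norm $\|\cdot\|_L$. There is an
absolute constant $c_0>0$ such that the following holds.
\begin{enumerate}
\item For the five-point Laplacian on a $J\times J$ square, $N\ge c_0\log J$.
\item There are pairs with arbitrarily large $\kappa$ for which
$N\ge c_0\sqrt\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The numbers $\lambda_i=4\sin^2\bigl(2^{i-1}\pi/(J+1)\bigr)$ with
$1\le2^i\le J$ satisfy $\lambda_{i+1}\ge2\lambda_i$. For each of them $A$ and
$B$ have a joint eigenvector on which both equal $\lambda_i$. Step $k$
multiplies it by $1-t_{ik}$, where
$t_{ik}=2\tau\om_k\lambda_i/(\om_k+\lambda_i)^2\le1$. Halving requires
$\sum_kt_{ik}\ge1/2$ for every $i$. On the other hand $\sum_it_{ik}$ is bounded
by an absolute constant for every $k$.

(2) Let $J=2l-1$ be large. Split the Dirichlet Laplacian on $\{1,\dots,J\}$
into the contributions of the even and of the odd edges, and add $J^{-2}$ to
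each part. This defines $A,B$ with $J^2\le\kappa\le3J^2$, and both are block
diagonal with blocks of size at most $2$. Let $f$ be the unit mass at $l$, and
put $u=L^{-1}f$ and $u_0=0$. Testing with a tent function gives
$\|u\|_L^2\ge J/6$. The iterate $u_N$ is supported within distance $3N$ of $l$,
so $|u_N(l)|^2\le(3N+1)\|u_N\|_L^2$. Hence
\[
 \|u-u_N\|_L^2=\|u\|_L^2-2\Re u_N(l)+\|u_N\|_L^2\ge\|u\|_L^2-(3N+1),
\]
and halving forces $3N+1\ge J/8$.
\end{proof}

Our method leaves two questions open.

\begin{problem}
Do $O(\log(1/h))$ steps suffice for $\tau=2$ on every Lipschitz domain?
\end{problem}

\begin{problem}
Is there an analogue of Theorem \ref{t.main} for three summands? In that case
we know of no substitute for the contraction $V$.
\end{problem}

\appendix
\section{Resolvent identities}

We use the notation of Section \ref{s.step}. Compatibility plays no role here.

\begin{lemma}\label{l.id}
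For a vector $x$ put $y=(1-2q)x$, $v=-py$ and $w=qx$. Then
\begin{gather}
 (A+\om)^{-1}Lq=p+q-2pq=\tfrac12(1-V),\label{eq.A1}\\
 d(x)^2=\ip{q(1-q)x}{x}+\ip{p(1-p)y}{y},\label{eq.A2}\\
 w-v=g(x),\quad Av+Bw=\om g(x),\quad
 \ip{Av}{v}+\ip{Bw}{w}=\om\,d(x)^2,\label{eq.A3}
\end{gather}
and \eqref{eq.diss} holds.
\end{lemma}

\begin{proof}
We have $Ap=\om(1-p)$ and $Bq=\om(1-q)$. Hence
$(A+\om)^{-1}Lq=(1-p)q+p(1-q)$, which is \eqref{eq.A1}.

For \eqref{eq.A2}, write $\|x\|^2-\|Vx\|^2$ as the sum of $\|x\|^2-\|y\|^2$ and
$\|y\|^2-\|(1-2p)y\|^2$, and use $1-(1-2t)^2=4t(1-t)$.

Next, $w-v=qx+py=g(x)$ by \eqref{eq.A1}, and
$\om^{-1}(Av+Bw)=(1-q)x-(1-p)y=qx+py$. The last identity in \eqref{eq.A3}
restates \eqref{eq.A2}.

Finally, \eqref{eq.diss} is the identity
\[
 \|(1-t)x+tx'\|^2=(1-t)\|x\|^2+t\|x'\|^2-t(1-t)\|x-x'\|^2
\]
with $t=\tau/2$ and $x'=Vx$.
\end{proof}

\end{document}
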